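\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}

\title[Strichartz estimates on flat cones by transference]
{Strichartz estimates on flat cones\\ by transference from the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Blair, Ford and Marzuola that the wave
equation on a flat two-dimensional cone satisfies the same Strichartz estimates
as on the plane. Schl\"afli's integral writes a wave on the cone as a planar wave
with truncated directions of propagation, minus a sum of averages of dilated
radial planar waves. Both parts are bounded directly by the planar estimate. No
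propagator kernel, dispersive estimate, heat kernel bound or Littlewood--Paley
theory on the cone is needed. The proof applies to any dispersion relation, and
its constants are uniform for large cone angles.
\end{abstract}

\maketitle

\section{Introduction}

For $\rho>0$ let $X=X_\rho=(0,\infty)\times(\R/2\pi\rho\Z)$, with the metric
$dr^2+r^2d\theta^2$. Let $P$ be the square root of the Friedrichs extension of the
nonnegative Laplacian on $X$. For $0\le s\le1$ let $\dot H^s$ be the completion of
$C_c^\infty(X)$ in the norm $\|P^sf\|_{L^2}$, and let $\dot H^{-s}$ be its dual.
Thus $P^s$ maps $\dot H^s$ isometrically onto $L^2(X)$ for $|s|\le 1$.

We prove the main theorem of Blair, Ford and Marzuola \cite[Theorem 1.2]{BFM},
together with the dependence of the constant on $\rho$.

\begin{theorem}\label{thm:main}
Let $2\le p,q\le\infty$ and $\gamma$ satisfy
\begin{equation}\label{eq:adm}
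 \frac1p+\frac1{2q}\le\frac14,\qquad \gamma=1-\frac1p-\frac2q,\qquad
 (p,q)\ne(4,\infty),\ (\infty,\infty).
\end{equation}
Then for every $\rho>0$, with $C=C_{p,q}\max(1,\rho^{1/q-1/2})$,
\[
 \|\cos(tP)f\|_{L^p(\R;L^q(X))}\le C\|f\|_{\dot H^\gamma},\qquad
 \Big\|\frac{\sin(tP)}{P}\,g\Big\|_{L^p(\R;L^q(X))}\le C\|g\|_{\dot H^{\gamma-1}}.
\]
In particular, the solution of the wave equation with Cauchy data $(f,g)$ has
$L^p(\R;L^q(X))$ norm at most
$C(\|f\|_{\dot H^\gamma}+\|g\|_{\dot H^{\gamma-1}})$.
\end{theorem}

The statement in \cite{BFM} does not explicitly exclude $(\infty,\infty)$, but both
estimates are false there on every cone; see Remark~\ref{rem:false}. Every other
pair in that statement is covered, including those with $p=\infty$ or $q=\infty$.

\subsection*{Previous proofs}
On the plane, the estimate
\begin{equation}\label{eq:plane}
 \big\||\nabla|^{-\gamma}e^{it|\nabla|}f\big\|_{L^p(\R;L^q(\R^2))}
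 \le K_{p,q}\|f\|_{L^2(\R^2)}
\end{equation}
is classical \cite{Str,GV,LS,KT}. It is stated in exactly the range
\eqref{eq:adm} in \cite[Theorem 3]{FW}, and we recall its standard proof in the
appendix.

On the cone, the proof in \cite{BFM} starts from the Cheeger--Taylor formula
\cite{CT} for the kernel of $\sin(tP)/P$. It bounds the diffractive part of this
kernel pointwise, regularizes to obtain a dispersive estimate, and reaches
$\cos(tP)$ through a vector-valued Hilbert transform.

The simplest later proof that we know is due to Zhang \cite{Zh}. He computes in
turn the kernels of the Schr\"odinger group, the resolvent and the spectral
measure. From the last he deduces the frequency-localized dispersive estimate for
$e^{itP}$, to which the argument of Keel and Tao \cite{KT} applies. See
\cite{GWXZ} for this method with a magnetic potential, and \cite{ZZ,JZ} for
microlocal methods on more general cones.

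Both routes must then add up the frequencies. This is done with the
Littlewood--Paley inequality on $X$, which is derived from Gaussian heat kernel
bounds and a spectral multiplier theorem. That inequality requires $q<\infty$, so
the case $q=\infty$ needs a further argument.

\subsection*{What is new}
We bypass all of these steps and transfer the space-time estimate itself. Below,
$\cD$ is the dense subspace of $L^2(X)$ defined in \eqref{eq:data}.

\begin{theorem}\label{thm:transfer}
Let $2<p,q\le\infty$, and let $m$ be a continuous function on
$\R\times(0,\infty)$. Suppose that
\begin{equation}\label{eq:hyp}
 \Big\|\frac1{2\pi}\int_{\R^2}e^{ix\cdot\xi}\,m(t,|\xi|)\,b(\xi)\,d\xi
 \Big\|_{L^p(\R;L^q(\R^2))}\le K\|b\|_{L^2(\R^2)}
\end{equation}
for all $b\in L^2(\R^2)$ with compact support in $\R^2\setminus\{0\}$. Then for
all $\rho>0$ and $f\in\cD$,
\[
 \|m(t,P)f\|_{L^p(\R;L^q(X))}\le
 C_{p,q}\max(1,\rho^{1/q-1/2})\,K\,\|f\|_{L^2(X)}.
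\]
\end{theorem}

To our knowledge, Theorem~\ref{thm:transfer}, the resulting proof of
Theorem~\ref{thm:main}, and the uniformity in $\rho$ are new. The only fact about
the cone that we use is separation of variables. All the work is in
Section~\ref{sec:proof}, which uses only the inequalities of H\"older, Minkowski
and Hausdorff--Young. The dispersive estimates of \cite{BFM,Zh} are neither used
nor reproved.

The ingredients are old. Representing waves on a branched surface by plane waves
goes back to Sommerfeld \cite{So}. Our splitting is an analogue, for solutions, of
the splitting of kernels into geometric and diffractive parts in \cite{CT,BFM,Zh};
Zhang obtains the latter from the companion of \eqref{eq:schlafli} for $I_\nu$.
The bisection in Step 2 is the argument of Christ and Kiselev \cite{CK}, applied
here to the direction of propagation. A different kind of transference, through
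$L^q$ bounds for intertwining operators, is known for critical potentials on
Euclidean space \cite{FSWZZ,DGZ}.

\section{Three classical formulas}

\subsection*{Separation of variables}
(See \cite{CT} or \cite[Chapter 8, \S8]{Ta}.) Put $\nu_k=|k|/\rho$ for $k\in\Z$.
The operator $P$ is diagonalized by Fourier series in $\theta$, followed by the
unitary Hankel transform of order $\nu_k$ on the $k$th mode. Explicitly, let $\cD$
be the space of finite sums
\begin{equation}\label{eq:data}
 f(r,\theta)=\sum_k e^{ik\theta/\rho}\int_0^\infty
 J_{\nu_k}(\lambda r)\,a_k(\lambda)\,\lambda\,d\lambda,
 \qquad a_k\in C_c((0,\infty)).
\end{equation}
Then $m(t,P)$ acts by multiplying each $a_k(\lambda)$ by $m(t,\lambda)$, and
\begin{equation}\label{eq:planch}
 \|f\|_{L^2(X)}^2=2\pi\rho\sum_k\|a_k\|_2^2,\qquad\text{where }
 \|a\|_2^2=\int_0^\infty|a(\lambda)|^2\lambda\,d\lambda .
\end{equation}
The space $\cD$ is dense in $L^2(X)$ and is a core for every real power of $P$.

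\subsection*{Schl\"afli's integral}
(See \cite[\S6.2]{Wa}.) For $\nu\ge0$ and $z>0$,
\begin{equation}\label{eq:schlafli}
 J_\nu(z)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{iz\sin\tau-i\nu\tau}\,d\tau
 -\frac{\sin\pi\nu}{\pi}\int_0^\infty e^{-z\sinh s-\nu s}\,ds .
\end{equation}

\subsection*{The Poisson kernel}
The Fourier transform of the Poisson kernel $(2\pi)^{-1}(1+|\eta|^2)^{-3/2}$ on
$\R^2$ is $e^{-|y|}$. In polar coordinates this reads
\begin{equation}\label{eq:poisson}
 e^{-z}=\int_0^\infty J_0(\sigma z)\,\frac{\sigma\,d\sigma}{(1+\sigma^2)^{3/2}},
 \qquad z\ge0 .
\end{equation}

\section{Proof of Theorem \ref{thm:transfer}}\label{sec:proof}

Write $\|\cdot\|$ for the norm of $L^p(\R;L^q(\R^2))$ and $\|\cdot\|_X$ for that of
$L^p(\R;L^q(X))$. A function of $(t,r,\theta)$ that is $2\pi$-periodic in $\theta$
is regarded as a function on $\R\times\R^2$ through
$x=(r\cos\theta,r\sin\theta)$. Implicit constants depend only on $p$ and $q$. By
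the triangle inequality in $L^{p/n}_tL^{q/n}_x$, both norms satisfy
\begin{equation}\label{eq:mink}
 \Big\|\Big(\sum_j|F_j|^n\Big)^{1/n}\Big\|\le\Big(\sum_j\|F_j\|^n\Big)^{1/n}
 \qquad\text{for finite $n$ with } 1\le n\le\min(p,q).
\end{equation}

We may assume that $\rho\ge1$. Indeed, for $\rho<1$ let $N=\lceil1/\rho\rceil$.
Since $k/\rho=Nk/(N\rho)$, formula \eqref{eq:data} also defines a datum on the
cover $X_{N\rho}$, with the same evolution. Passing to the cover multiplies $L^2$
norms by $N^{1/2}$ and $L^q$ norms by $N^{1/q}$. So the estimate on $X_{N\rho}$
gives the one on $X_\rho$, with the extra factor
$N^{1/2-1/q}\lesssim\rho^{1/q-1/2}$.

By orthogonality and the reflection $\theta\mapsto-\theta$, we may also assume
that only modes $k\ge0$ occur in \eqref{eq:data}, and that $f\neq0$.

\subsection*{Step 1. Splitting the solution}
For $\phi\in\R$ put $A(\lambda,\phi)=\sum_ka_k(\lambda)e^{i\nu_k\phi}$. For a
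bounded interval $S\subset\R$ put
\[
 U_S(t,r,\theta)=\frac1{2\pi}\int_S\int_0^\infty
 e^{i\lambda r\sin(\theta-\phi)}\,m(t,\lambda)A(\lambda,\phi)\,
 \lambda\,d\lambda\,d\phi .
\]
Insert \eqref{eq:schlafli} in the formula for $m(t,P)f$ and substitute
$\tau=\theta-\phi$. This gives $m(t,P)f=G-R$, where
\[
 G(t,r,\theta)=U_{[\theta-\pi,\theta+\pi]}(t,r,\theta),\qquad
 R(t,r,\theta)=\sum_{k\ge1}e^{ik\theta/\rho}\,w_k(t,r),
\]
\[
 w_k(t,r)=\frac{\sin\pi\nu_k}{\pi}\int_0^\infty e^{-\nu_ks}\int_0^\infty
 e^{-\lambda r\sinh s}\,m(t,\lambda)a_k(\lambda)\,\lambda\,d\lambda\,ds .
\]
The sums are finite and the integrals converge absolutely. We show that
$\|G\|_X$ and $\|R\|_X$ are $\lesssim K\|f\|_{L^2(X)}$.

\subsection*{Step 2. The term $G$}
Define a measure on $\R$ by $d\mu=\|A(\cdot,\phi)\|_2^2\,d\phi$. By
\eqref{eq:planch}, every interval of length $2\pi\rho$ has $\mu$-measure
$\|f\|_{L^2(X)}^2$.

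If $S$ has length at most $2\pi$, then $\xi=\lambda(-\sin\phi,\cos\phi)$ is a change
of variables in the integral defining $U_S$, with
$d\xi=\lambda\,d\lambda\,d\phi$ and $x\cdot\xi=\lambda r\sin(\theta-\phi)$. So
$U_S$ is a planar wave, and \eqref{eq:hyp} gives
\begin{equation}\label{eq:US}
 \|U_S\|\le K\mu(S)^{1/2}.
\end{equation}
In $G$ the interval moves with $\theta$, so we need a maximal form of
\eqref{eq:US}. For a closed interval $I$ of length $2\pi$ let
$M_I=\sup_{S\subset I}|U_S|$, the supremum being over subintervals. We claim that
\begin{equation}\label{eq:max}
 \|M_I\|\lesssim K\mu(I)^{1/2}.
\end{equation}

The density of $\mu$ is a nonzero trigonometric polynomial in $\phi/\rho$, so it
has finitely many zeros in $I$. Hence
$\phi\mapsto\mu(I\cap(-\infty,\phi])/\mu(I)$ is a homeomorphism of $I$ onto
$[0,1]$. Let $\cQ_l$ consist of the preimages of the $2^l$ dyadic intervals of
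length $2^{-l}$; each has measure $2^{-l}\mu(I)$. Up to countably many points, any
interval $S\subset I$ is the disjoint union of the maximal such preimages that it
contains, and at most two of these lie in each $\cQ_l$. With $n=\min(p,q,3)$ we
therefore have, pointwise,
\[
 M_I\le2\sum_{l\ge0}\max_{Q\in\cQ_l}|U_Q|
 \le2\sum_{l\ge0}\Big(\sum_{Q\in\cQ_l}|U_Q|^n\Big)^{1/n}.
\]
By \eqref{eq:mink} and \eqref{eq:US},
$\|M_I\|\le2K\mu(I)^{1/2}\sum_{l\ge0}2^{l/n-l/2}$. Since $n>2$, this proves
\eqref{eq:max}.

Now let $I_j=[(2j-1)\pi,(2j+1)\pi]$. On the sector
$2\pi j\le\theta<2\pi(j+1)$ we have
$[\theta-\pi,\theta+\pi]\subset I_j\cup I_{j+1}$, and so
$|G|\le M_{I_j}+M_{I_{j+1}}$. The sectors with $0\le j<\lceil\rho\rceil$ cover
$0\le\theta<2\pi\rho$. Hence \eqref{eq:mink} with $n=2$ and \eqref{eq:max} give
\[
 \|G\|_X^2\lesssim\sum_{j=0}^{\lceil\rho\rceil}\|M_{I_j}\|^2
 \lesssim K^2\sum_{j=0}^{\lceil\rho\rceil}\mu(I_j)\le3K^2\|f\|_{L^2(X)}^2 .
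\]
The last inequality holds because these $I_j$ tile an interval of length
$2\pi(\lceil\rho\rceil+1)\le6\pi\rho$.

\subsection*{Step 3. The term $R$}
Taking $b(\xi)=a_k(|\xi|)$ in \eqref{eq:hyp} shows that the radial planar wave
\[
 v_k(t,r)=\int_0^\infty J_0(\lambda r)\,m(t,\lambda)a_k(\lambda)\,\lambda\,d\lambda
\]
satisfies $\|v_k\|\le\sqrt{2\pi}\,K\|a_k\|_2$. By \eqref{eq:poisson} and Fubini's
theorem, $w_k$ is an average of spatial dilates of $v_k$:
\[
 w_k(t,r)=\frac{\sin\pi\nu_k}{\pi}\int_0^\infty\!\!\int_0^\infty
 v_k(t,\,r\sigma\sinh s)\,e^{-\nu_ks}\,
 \frac{\sigma\,d\sigma}{(1+\sigma^2)^{3/2}}\,ds .
\]
Replacing $r$ by $cr$ multiplies the norm by $c^{-2/q}$. Since $\sinh s\ge s$ and
$q>2$, Minkowski's inequality gives
\begin{align*}
 \|w_k\|&\le\frac{|\sin\pi\nu_k|}{\pi}\,\|v_k\|
 \int_0^\infty s^{-2/q}e^{-\nu_ks}\,ds
 \int_0^\infty\frac{\sigma^{1-2/q}\,d\sigma}{(1+\sigma^2)^{3/2}}\\
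 &\lesssim|\sin\pi\nu_k|\,\nu_k^{2/q-1}K\|a_k\|_2
 \le c_k^{\,1-2/q}K\|a_k\|_2,
\end{align*}
where $c_k=|\sin\pi\nu_k|/\nu_k$. As $c_k\le\min(\pi,\rho/k)$, we have
\[
 \sum_{k\ge1}c_k^2\le\int_0^\infty\min(\pi,\rho/y)^2\,dy=2\pi\rho .
\]
Apply the Hausdorff--Young inequality in $\theta$, then \eqref{eq:mink} with
$n=q'$, and then H\"older's inequality with
$\frac1{q'}=(\frac12-\frac1q)+\frac12$:
\begin{align*}
 \|R\|_X&\le\rho^{1/q}\Big\|\Big(\sum_k|w_k|^{q'}\Big)^{1/q'}\Big\|
 \le\rho^{1/q}\Big(\sum_k\|w_k\|^{q'}\Big)^{1/q'}\\
 &\lesssim K\rho^{1/q}\Big(\sum_kc_k^2\Big)^{\frac12-\frac1q}
 \Big(\sum_k\|a_k\|_2^2\Big)^{1/2}
 \lesssim K\Big(\rho\sum_k\|a_k\|_2^2\Big)^{1/2}.
\end{align*}
By \eqref{eq:planch} this is $\lesssim K\|f\|_{L^2(X)}$, and
Theorem~\ref{thm:transfer} is proved. \qed

\section{Proof of Theorem \ref{thm:main}}

It suffices to show that
\begin{equation}\label{eq:half}
 \|P^{-\gamma}e^{\pm itP}h\|_{L^p(\R;L^q(X))}\le C\|h\|_{L^2(X)},\qquad h\in\cD .
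\end{equation}
Indeed, taking $h=P^\gamma f$ and $h=P^{\gamma-1}g$ and using Euler's formula gives
the theorem for $f,g\in\cD$. The general case follows by density.

If $q=2$, then \eqref{eq:adm} forces $p=\infty$ and $\gamma=0$, and
\eqref{eq:half} holds by unitarity. Otherwise $q>2$ and $p\ge4$. Then
\eqref{eq:plane} and time reversal give \eqref{eq:hyp} for
$m(t,\lambda)=\lambda^{-\gamma}e^{\pm it\lambda}$, and
Theorem~\ref{thm:transfer} gives \eqref{eq:half}. \qed

\begin{remark}\label{rem:false}
Both estimates of Theorem~\ref{thm:main} fail for
$(p,q,\gamma)=(\infty,\infty,1)$. For radial data in $\cD$ the solutions are
continuous up to $r=0$. There the cosine solution at $t=0$ equals
$\int a_0\,\lambda\,d\lambda$, and the sine solution at $t=1$ equals
$\int\lambda^{-1}\sin\lambda\;a_0\,\lambda\,d\lambda$. Bounds for these by
$C\|\lambda a_0\|_2$ and $C\|a_0\|_2$, respectively, would force $1/\lambda$ and
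$(\sin\lambda)/\lambda$ to lie in $L^2(\lambda\,d\lambda)$. Neither does.
\end{remark}

\begin{remark}
The growth $\rho^{1/q-1/2}$ of the constant as $\rho\to0$ is sharp. A radial
solution does not depend on $\rho$, so its norm is proportional to $\rho^{1/q}$,
while the norm of its data is proportional to $\rho^{1/2}$.
\end{remark}

\begin{remark}
Other choices of $m$ need no further work. For example, $m=e^{it\lambda^2}$ with
$1/p+1/q=1/2$ and $2<q<\infty$ yields Ford's homogeneous Strichartz estimates for
the Schr\"odinger equation on $X$ \cite{Fo} from the planar ones.
\end{remark}

\appendix
\section{The planar estimate}

For completeness we recall the standard proof of \eqref{eq:plane} under
\eqref{eq:adm}. Everything here takes place on $\R^2$. If $p=\infty$, then
$q<\infty$ and \eqref{eq:plane} is the Sobolev embedding. So let $p<\infty$, and
put $\delta=\frac12-\frac1q$. Then $0<2/p\le\delta$.

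For $\psi\in C_c^\infty((0,\infty))$ we have, uniformly in $r\ge0$,
\[
 \Big|\int_0^\infty e^{it\lambda}J_0(\lambda r)\psi(\lambda)\,d\lambda\Big|
 \le C_\psi(1+|t|)^{-1/2}.
\]
This is trivial for $|t|\le1$. For $|t|>1$ and $r\ge|t|/2$, use
$|J_0(z)|\lesssim z^{-1/2}$. For $|t|>1$ and $r<|t|/2$, insert
\eqref{eq:schlafli} with $\nu=0$ and integrate by parts once in $\lambda$.

Choose $\beta\in C_c^\infty((\frac12,2))$ with
$\sum_{N\in2^\Z}\beta(\lambda/N)=1$ for $\lambda>0$. Put
$T(t)=|\nabla|^{-2\gamma}e^{it|\nabla|}$ and $f_N=\beta(|\nabla|/N)f$.
Interpolating the kernel bound above with Plancherel's theorem, and rescaling, we
get
\[
 \|T(t)f_N\|_{L^q}\lesssim N^{2/p}(1+N|t|)^{-\delta}\|f_N\|_{L^{q'}} .
\]
It follows that $\|T(t)f\|_{L^q}\lesssim|t|^{-2/p}\|f\|_{L^{q'}}$. If
$2/p<\delta$, simply sum over $N$. If $2/p=\delta$, then $2<q<\infty$, and the
Euclidean Littlewood--Paley inequality gives
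\[
 \|T(t)f\|_{L^q}^2\lesssim\sum_N\|T(t)f_N\|_{L^q}^2
 \lesssim|t|^{-4/p}\sum_N\|f_N\|_{L^{q'}}^2\lesssim|t|^{-4/p}\|f\|_{L^{q'}}^2 .
\]
By the Hardy--Littlewood--Sobolev inequality, the operator
$F\mapsto\int T(t-s)F(s)\,ds$ is therefore bounded from $L^{p'}_tL^{q'}_x$ to
$L^p_tL^q_x$. This operator is $WW^*$ for
$Wf=|\nabla|^{-\gamma}e^{it|\nabla|}f$, which proves \eqref{eq:plane}.

\end{document}
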